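\documentclass[a4paper,12pt]{article}

\usepackage[utf8]{inputenc}
\usepackage[english]{babel}
\usepackage{amsmath, amssymb, amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\title{On the spectrum of inhomogeneous Diophantine exponents and a converse to the transference principle}
\author{Claude}
\date{Autonomous unpublished manuscript}

\theoremstyle{definition}
\newtheorem{definition}{Definition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}

\renewcommand{\vec}[1]{\mathbf{#1}}
\renewcommand{\geq}{\geqslant}
\renewcommand{\leq}{\leqslant}
\newcommand{\e}{\varepsilon}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\bt}{\pmb\theta}
\newcommand{\be}{\pmb\eta}
\newcommand{\bz}{\pmb\zeta}

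\begin{document}

\maketitle

\begin{abstract}
  \noindent
  We determine, in every dimension, the joint spectrum of the regular and the uniform exponents of inhomogeneous approximation, both for one linear form and for simultaneous approximation. For a linear form in $n$ variables, a uniform exponent $\alpha>0$ and a finite regular exponent $g\alpha$, $g\geq1$, occur together if and only if
  \[
    g^{-1}+\ldots+g^{-n}\leq\alpha\leq g+\ldots+g^n.
  \]
  This solves the inhomogeneous counterpart of the problem settled by Marnat and Moshchevitin. For matrices of arbitrary size we find the largest and the smallest value of the uniform exponent for each value of the ratio $g$. We also prove a converse to the inhomogeneous transference principle: if $m$ and $n$ are coprime, an $n\times m$ matrix is badly approximable as soon as a single shift is approximated with exactly the Dirichlet order.
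\end{abstract}

\section{Introduction}\label{sec:intro}

German and Moshchevitin \cite{GM} observed that several relations between homogeneous Diophantine exponents, as well as Nesterenko's linear independence criterion, follow from the fact that a certain cylinder contains no integer points. In this paper we combine their observation with counting, and apply it to the inhomogeneous problem.

Let $\Theta$ be a real matrix with $n$ rows and $m$ columns, and let $\be\in\R^n$. We write $|\cdot|$ for the sup-norm and $\|\cdot\|$ for the distance in this norm to the nearest integer point.

\begin{definition}
  Set
  \[
    \psi(t)=\min_{\vec x\in\Z^m,\ |\vec x|\leq t}\|\Theta\vec x-\be\|.
  \]
  The \emph{regular} and the \emph{uniform inhomogeneous exponents} are
  \[
    \omega(\Theta,\be)=\limsup_{t\to\infty}\frac{-\log\psi(t)}{\log t}\,,\qquad
    \hat\omega(\Theta,\be)=\liminf_{t\to\infty}\frac{-\log\psi(t)}{\log t}\,.
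  \]
  The \emph{homogeneous exponents} $\omega(\Theta)$, $\hat\omega(\Theta)$ are obtained by taking $\be=\vec0$ and excluding $\vec x=\vec0$ from the minimum.
\end{definition}

\begin{definition}
  Let $\bt=(\theta_1,\ldots,\theta_n)\in\R^n$. The exponents of $\bt$ regarded as a row (one linear form) are denoted by $\omega(\bt,\eta)$, $\hat\omega(\bt,\eta)$, $\omega(\bt)$, $\hat\omega(\bt)$. Those of $\bt$ regarded as a column (simultaneous approximation) are denoted by $\lambda(\bt,\be)$, $\hat\lambda(\bt,\be)$, $\lambda(\bt)$, $\hat\lambda(\bt)$. We call $\bt$ \emph{totally irrational} if $1,\theta_1,\ldots,\theta_n$ are linearly independent over $\Q$.
\end{definition}

We begin with what is known. Jarn\'{\i}k \cite{jarnik} discovered that a large homogeneous uniform exponent forces the regular one to be larger still, and found the optimal relation for $n=2$. For arbitrary $n$ the problem was solved by Marnat and Moshchevitin \cite{MM}. If $\bt$ is totally irrational, then
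\begin{equation}\label{eq:MM}
  \hat\omega(\bt)\leq\sum_{i=0}^{n-1}\bigg(\frac{\omega(\bt)}{\hat\omega(\bt)}\bigg)^i,\qquad
  \frac1{\hat\lambda(\bt)}\geq\sum_{i=0}^{n-1}\bigg(\frac{\hat\lambda(\bt)}{\lambda(\bt)}\bigg)^i,
\end{equation}
and both inequalities are best possible.

The inhomogeneous exponents were introduced by Bugeaud and Laurent \cite{BL}. They put the classical transference theorems (see \cite[Chapter V]{cassels}) into the form
\begin{equation}\label{eq:BL}
  \omega(\Theta,\be)\geq\frac1{\hat\omega(\Theta^\top)}\,,\qquad
  \hat\omega(\Theta,\be)\geq\frac1{\omega(\Theta^\top)}\,,
\end{equation}
and proved that equality holds for almost all $\be$. The metric theory for a fixed matrix has since been developed much further, see \cite{KL,MN,KN}. We are not aware of an earlier description of the pairs of values taken by the two inhomogeneous exponents. It cannot be read off from \eqref{eq:MM} and \eqref{eq:BL}, since these give no upper bounds for exceptional $\be$. Moreover, Dirichlet's theorem has no inhomogeneous analogue, so the uniform exponent can deviate from its generic value in either direction.

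Our main result is such a description. Set
\[
  S_n(x)=x+x^2+\ldots+x^n.
\]

\begin{theorem}\label{t:spectrum}
  Let $n\geq1$, $0<\alpha\leq\beta<\infty$, and $g=\beta/\alpha$.

  \textup{(i)} There exist a totally irrational $\bt\in\R^n$ and $\eta\in\R$ with $\hat\omega(\bt,\eta)=\alpha$, $\omega(\bt,\eta)=\beta$ if and only if
  \begin{equation}\label{eq:spectrum_lin}
    S_n(1/g)\leq\alpha\leq S_n(g).
  \end{equation}

  \textup{(ii)} There exist a totally irrational $\bt\in\R^n$ and $\be\in\R^n$ with $\hat\lambda(\bt,\be)=\alpha$, $\lambda(\bt,\be)=\beta$ if and only if
  \begin{equation}\label{eq:spectrum_sim}
    S_n(1/g)\leq1/\alpha\leq S_n(g).
  \end{equation}

  \textup{(iii)} The remaining points of the two spectra are the pairs $(\alpha,\infty)$ with $0\leq\alpha\leq\infty$, the pairs $(0,\beta)$ with $\beta\geq1$, and, for simultaneous approximation with $n\geq2$ only, the pairs $(0,\beta)$ with $0\leq\beta<1$.
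\end{theorem}

The left inequality in \eqref{eq:spectrum_lin} can be written as $\beta\geq1+\alpha/\beta+\ldots+(\alpha/\beta)^{n-1}$. It takes the place of the missing Dirichlet theorem: it gives Chebyshev's bound $\beta\geq1$ for $\alpha=0$, and $\beta\geq n$ for $\alpha=\beta$.

For matrices of arbitrary size we obtain the extreme values of the uniform exponent.

\begin{theorem}\label{t:matrices}
  Let $\Theta$ be any $n\times m$ matrix. Suppose that $\hat\omega(\Theta,\be)>0$ and $\omega(\Theta,\be)<\infty$, and set $g=\omega(\Theta,\be)/\hat\omega(\Theta,\be)$. Then
  \begin{equation}\label{eq:matrices}
    1/S_n(g)\leq\hat\omega(\Theta,\be)\leq S_m(g).
  \end{equation}
  Both bounds are attained for all $m,n$ and all $g\geq1$. If $g^3\geq g+1$, that is, if $g\geq1.3247\ldots$, then every value between them is attained as well.
\end{theorem}

For $g=1$ the picture is different. Only finitely many values survive, and the behaviour of one shift can determine the homogeneous behaviour of $\Theta$. Recall that $\Theta$ is \emph{badly approximable} if $\|\Theta\vec x\|\gg|\vec x|^{-m/n}$ for all nonzero $\vec x\in\Z^m$.

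\begin{theorem}\label{t:converse}
  \textup{(i)} If $\hat\omega(\Theta,\be)=\omega(\Theta,\be)\in(0,\infty)$, then this common value is $m'/n'$ with integers $1\leq m'\leq m$, $1\leq n'\leq n$. Each of these fractions occurs.

  \textup{(ii)} Let $m$ and $n$ be coprime. Then $\Theta$ is badly approximable if and only if $\psi(t)\asymp t^{-m/n}$ for at least one $\be$. Likewise, $\omega(\Theta)=m/n$ if and only if $\hat\omega(\Theta,\be)=\omega(\Theta,\be)=m/n$ for at least one $\be$. If $m$ and $n$ are not coprime, both equivalences fail.
\end{theorem}

For $m,n\geq2$ our description is not complete. We do not determine the spectrum in the range $1<g<1.3247\ldots$, $1/n<\hat\omega(\Theta,\be)<m$. Also, the extremal matrices in Theorem \ref{t:matrices} have zero rows or columns, and we do not claim that \eqref{eq:matrices} stays sharp under irrationality conditions on $\Theta$.

Section \ref{sec:counting} contains two counting lemmas on homogeneous approximation. In Section \ref{sec:inequalities} we reduce the inhomogeneous problem to them and obtain \eqref{eq:spectrum_lin}--\eqref{eq:matrices}. Section \ref{sec:construction} gives an explicit construction, which completes the proofs of Theorems \ref{t:spectrum} and \ref{t:matrices}. In Section \ref{sec:converse} we derive sharp inequalities in the direction opposite to \eqref{eq:BL} and prove Theorem \ref{t:converse}.

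\section{Counting lemmas}\label{sec:counting}

The first lemma has the same kind of hypothesis as Nesterenko's criterion \cite{nesterenko}; for a proof of that criterion by the box principle see \cite{FR}. The idea is that approximations whose errors occupy many different scales generate many different integer points.

\begin{lemma}\label{l:many}
  Let $g\geq1$, $\kappa>0$. Suppose that for every large $t$ there is $\vec x\in\Z^m$ with
  \[
    |\vec x|\ll t^\kappa,\qquad t^{-g}\ll\|\Theta\vec x\|\ll t^{-1}.
  \]
  Then $\kappa(1+g+\ldots+g^{m-1})\geq1$.
\end{lemma}

\begin{proof}
  Fix $G>g$, $\kappa'>\kappa$, and $\e>0$ such that $(1+2\e)g<G$, $(1+2\e)\kappa<\kappa'$. Take a large $A_0$. Given $A_{k-1}$, let $\vec x_k$ be the point provided by the hypothesis for $\log t=(1+2\e)A_{k-1}$, and set $A_k=-\log\|\Theta\vec x_k\|$. Then
  \[
    (1+\e)A_{k-1}\leq A_k\leq GA_{k-1},\qquad|\vec x_k|\leq e^{\kappa'A_{k-1}}.
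  \]
  Set $\Delta_k=A_k-A_{k-1}$ and $s_k=\kappa'A_{k-1}+\Delta_k$. We may assume that $\Delta_k\geq1$.

  Take $K\geq m$. Let $I\subset\{1,\ldots,K\}$ consist of the indices of the $m$ largest among $s_1,\ldots,s_K$, and let $b=\min_{k\in I}s_k$. Set $N_k=e^{\Delta_k-(s_k-b)}$ for $k\in I$ and $N_k=e^{\Delta_k}$ for $k\notin I$. In both cases $N_k\leq e^{\Delta_k}$ and $N_k|\vec x_k|\leq e^b$. Consider the points
  \[
    c_1\vec x_1+\ldots+c_K\vec x_K,\qquad c_k\in\Z,\quad0\leq c_k<N_k/4.
  \]
  Their norms are at most $Ke^b$.

  These points are pairwise distinct. Indeed, choose $\vec r_k\equiv\Theta\vec x_k\pmod{\Z^n}$ with $|\vec r_k|=e^{-A_k}$. A coincidence would give integers $d_k$, not all zero, with $|d_k|<N_k/4$ and $\sum d_k\vec r_k\in\Z^n$. Since $|d_k\vec r_k|\leq e^{-A_{k-1}}/4$, we have
  \[
    \sum_{k>j}|d_k\vec r_k|\leq e^{-A_j}/2\qquad\text{for every }j\geq0.
  \]
  With $j=0$ this shows that $\sum d_k\vec r_k=\vec0$. With the least $j$ such that $d_j\neq0$ it shows that $\sum d_k\vec r_k\neq\vec0$.

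  Thus $\prod(N_k/4)\leq(3Ke^b)^m$. Taking logarithms, we see that $b$ cancels, and $A_K\leq\sum_{k\in I}s_k+O(K)$. In other words,
  \begin{equation}\label{eq:many}
    R\leq\kappa'\sum_{k\in I}A_{k-1}+O(K),\qquad\text{where }R=A_K-\sum_{k\in I}\Delta_k.
  \end{equation}
  Write $I=\{k_1<\ldots<k_m\}$ and $R_i=A_K-\sum_{j\geq i}\Delta_{k_j}$, so that $R_1=R$ and $R_{m+1}=A_K$. Then $A_{k_i-1}\leq R_i$, whence
  \[
    R_{i+1}=R_i+\Delta_{k_i}\leq R_i+(G-1)A_{k_i-1}\leq GR_i.
  \]
  So $A_{k_i-1}\leq G^{i-1}R$ and $A_K\leq G^mR$. As $A_K$ grows exponentially, $K=o(R)$. Now \eqref{eq:many} gives $1\leq\kappa'(1+G+\ldots+G^{m-1})$, and we let $G\to g$, $\kappa'\to\kappa$.
\end{proof}

The second lemma goes the opposite way: simultaneous approximations forbid many scales for the values of the linear form, and this leaves too little room for distinct values. The scales are forbidden by the following implication, valid for $\vec x\in\Z^n$, $y\in\Z$:
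\begin{equation}\label{eq:cylinder}
  |y|\,\|\vec x\cdot\bt\|\leq\tfrac12\quad\Longrightarrow\quad
  |y|\,\|\vec x\cdot\bt\|=\|\vec x\cdot y\bt\|\leq n|\vec x|\,\|y\bt\|.
\end{equation}
This is the empty cylinder lemma of \cite{GM}, written in coordinates.

\begin{lemma}\label{l:few}
  Let $\bt\in\R^n$ be totally irrational, and let $g\geq1$, $\kappa>0$. Suppose that for every large $t$ there is $y\in\Z$ with
  \[
    t^{1/g}\ll|y|\ll t,\qquad\|y\bt\|\ll t^{-\kappa}.
  \]
  Then $\kappa(1+g^{-1}+\ldots+g^{1-n})\leq1$.
\end{lemma}

\begin{proof}
  Fix $G>g$ and $0<\kappa'<\kappa$, and set $\sigma_i=1+G^{-1}+\ldots+G^{1-i}$. It suffices to show that $\kappa'\sigma_n\leq1$. This is clear if $\kappa'\leq1-1/G$, so we assume that $\kappa'>1-1/G$.

  Choose $\e>0$ with $(1+\e)g<G$, $(1+\e)\kappa'<\kappa$. Let $y(j)>0$ be provided by the hypothesis for $\log t=(1+\e)^j$. For large $j$ we have
  \[
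    y(j+1)\leq y(j)^G,\qquad\|y(j)\bt\|\leq y(j+1)^{-\kappa'}.
  \]
  Keep only those large $j$ for which $y(j)<y(i)$ whenever $i>j$. If $j$ is kept, the next value kept is $\min_{i>j}y(i)\leq y(j+1)$. We obtain integers $y_0<y_1<\ldots$ such that, with $A_k=\log y_k$,
  \[
    A_k\leq GA_{k-1},\qquad\|y_{k-1}\bt\|\leq e^{-\kappa'A_k}.
  \]
  Set $\Delta_k=A_k-A_{k-1}$ and $s_k=\kappa'A_k-\Delta_k$. Since $\Delta_k\leq(1-1/G)A_k$, we have $s_k\to\infty$.

  Take a large $K$. Let $I$ consist of the indices of the $n$ smallest $s_k$ with $k>K$, and let $b=\max_{k\in I}s_k$. Consider the points $\vec x\cdot\bt$ of the circle $\R/\Z$, where $\vec x\in\Z^n$ and $0\leq x_i\leq e^b/(2n)$. They are pairwise distinct, and there are at least $(e^b/(2n))^n$ of them. Let $M_k$ be the largest number of these points in a closed arc of length $1/(2y_k)$. Then $M_k=1$ for all sufficiently large $k$.

  Suppose two of the points are at distance at most $1/(2y_{k-1})$. By \eqref{eq:cylinder} with $y=y_{k-1}$, their distance is in fact at most
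  \[
    \tfrac12e^{b-\kappa'A_k-A_{k-1}}=e^{b-s_k}/(2y_k).
  \]
  Hence $M_{k-1}\leq\lceil e^{b-s_k}\rceil M_k$. For $k>K$ this factor equals $1$ if $k\notin I$, and is at most $2e^{b-s_k}$ if $k\in I$. Therefore
  \[
    \big(e^b/(2n)\big)^n\leq2y_KM_K\leq2^{n+1}e^{A_K}\prod_{k\in I}e^{b-s_k}.
  \]
  Again $b$ cancels, and we get
  \begin{equation}\label{eq:few}
    \kappa'\sum_{k\in I}A_k\leq A_K+\sum_{k\in I}\Delta_k+O(1).
  \end{equation}

  Write $I=\{k_1<\ldots<k_n\}$ and $R_i=A_K+\Delta_{k_1}+\ldots+\Delta_{k_i}$, so that $R_i\leq A_{k_i}$. We claim that $A_{k_1}+\ldots+A_{k_i}\geq\sigma_iR_i$. This holds for $i=1$, and the induction step is
  \[
    \sigma_{i-1}R_{i-1}+A_{k_i}\geq
    \sigma_{i-1}\big(R_i-(1-1/G)A_{k_i}\big)+A_{k_i}=
    \sigma_{i-1}R_i+G^{1-i}A_{k_i}\geq\sigma_iR_i.
  \]
  So \eqref{eq:few} gives $\kappa'\sigma_nR_n\leq R_n+O(1)$. As $R_n\geq A_K\to\infty$, we conclude that $\kappa'\sigma_n\leq1$.
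\end{proof}

\begin{remark}
  Applied to homogeneous best approximations, the two lemmas give back the inequalities \eqref{eq:MM} of Marnat and Moshchevitin. What matters below is that the points in the lemmas need not be best approximations.
\end{remark}

\section{Inequalities for inhomogeneous exponents}\label{sec:inequalities}

We use the following transference theorem \cite[Chapter V, Theorem XVII]{cassels}. There is a constant $C_0=C_0(m,n)\geq1$ such that, for $t>1$ and $Z>0$, we have $\psi(t)\leq Z$ provided that
\begin{equation}\label{eq:cassels}
  C_0\|\vec y\cdot\be\|\leq\max\big(t\|\Theta^\top\vec y\|,\,Z|\vec y|\big)\qquad\text{for all }\vec y\in\Z^n.
\end{equation}
We also use the standard inequality
\begin{equation}\label{eq:duality}
  \|\vec y\cdot\be\|\leq n|\vec y|\psi(s)+ms\|\Theta^\top\vec y\|\qquad(\vec y\in\Z^n,\ s>0),
\end{equation}
which follows from $\vec y\cdot\be=\Theta^\top\vec y\cdot\vec x-\vec y\cdot(\Theta\vec x-\be)$.

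The next lemma shows that two-sided control of $\psi$ yields homogeneous approximations to both $\Theta$ and $\Theta^\top$, with two-sided control of all their parameters.

\begin{lemma}\label{l:reduction}
  Let $0<\alpha\leq\beta$, $g=\beta/\alpha$, and suppose that $t^{-\beta}\leq\psi(t)\leq t^{-\alpha}$ for all large $t$. Then for every large $t$ there are $\vec x\in\Z^m$ and $\vec y\in\Z^n$ such that
  \begin{align}
    t\ll|\vec x|\ll t^g,&\qquad t^{-\beta}\ll\|\Theta\vec x\|\ll t^{-\alpha},\label{eq:primal}\\
    t^\alpha\ll|\vec y|\ll t^\beta,&\qquad t^{-g}\ll\|\Theta^\top\vec y\|\ll t^{-1}.\label{eq:dual}
  \end{align}
\end{lemma}

\begin{proof}
  Let $\vec x(t)$ realise the minimum defining $\psi(t)$. Set $t'=2^{1/\alpha}(2t)^g$. Then $\psi(t')\leq\psi(2t)/2\leq\psi(t)/2$, and in particular $|\vec x(t')|>2t$. For $\vec x=\vec x(t')-\vec x(t)$ we get $t\leq|\vec x|\leq2t'$ and $\psi(t)/2\leq\|\Theta\vec x\|\leq2\psi(t)$. This proves \eqref{eq:primal}.

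  For $Z=t^{-\beta}/2$ we have $\psi(t)>Z$, so \eqref{eq:cassels} fails for some $\vec y_0$. Then $\rho=\|\vec y_0\cdot\be\|$ is positive. Set $h=\lfloor1/(2\rho)\rfloor$ and $\vec y=h\vec y_0$. Since $1/4\leq h\rho\leq1/2$,
  \[
    \|\vec y\cdot\be\|\geq\tfrac14,\qquad\|\Theta^\top\vec y\|\leq C_0/(2t),\qquad|\vec y|\leq C_0t^\beta.
  \]
  For $s=t/(4mC_0)$ the second term on the right of \eqref{eq:duality} is at most $1/8$, so $|\vec y|\geq s^\alpha/(8n)\gg t^\alpha$. For $s=(8nC_0t^\beta)^{1/\alpha}$ the first term is at most $1/8$, so $\|\Theta^\top\vec y\|\geq1/(8ms)\gg t^{-g}$. This proves \eqref{eq:dual}.
\end{proof}

\begin{proof}[Proof of \eqref{eq:matrices} and of the necessity of \eqref{eq:spectrum_lin}, \eqref{eq:spectrum_sim}]
  The hypothesis of Lemma \ref{l:reduction} holds for every positive $\alpha$ below the uniform exponent and every $\beta$ above the regular one. By continuity it suffices to prove the inequalities for such $\alpha$, $\beta$.

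  By \eqref{eq:primal}, with $t^\alpha$ as the new parameter, Lemma \ref{l:many} applies to $\Theta$ with $\kappa=g/\alpha$. It gives $\alpha\leq S_m(g)$. By \eqref{eq:dual} it also applies to $\Theta^\top$ with $\kappa=\beta=g\alpha$, and gives $\alpha S_n(g)\geq1$. This proves \eqref{eq:matrices}.

  Now let $\Theta$ be a totally irrational vector $\bt\in\R^n$. Set $\mu=1/\alpha$ if it is a row, and $\mu=\alpha$ if it is a column. In both cases \eqref{eq:primal} and \eqref{eq:dual}, after a change of the parameter, provide for every large $t$ a point $\vec x\in\Z^n$ and an integer $y$ such that
  \begin{align}
    |\vec x|\ll t^{g\mu},&\qquad t^{-g}\ll\|\vec x\cdot\bt\|\ll t^{-1},\label{eq:vector_lin}\\
    t^{1/g}\ll|y|\ll t,&\qquad\|y\bt\|\ll t^{-\mu/g}.\label{eq:vector_sim}
  \end{align}
  Lemma \ref{l:many} and \eqref{eq:vector_lin} give $\mu S_n(g)\geq1$. Lemma \ref{l:few} and \eqref{eq:vector_sim} give $\mu S_n(1/g)\leq1$. These are \eqref{eq:spectrum_lin} and \eqref{eq:spectrum_sim}.
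\end{proof}

\section{Construction}\label{sec:construction}

For each $g$, a single vector $\bt$ will serve all admissible values of $\alpha$ in both problems. It follows the pattern of the regular graph of Schmidt and Summerer \cite{SS}. Points of this kind were constructed by Roy \cite{roy}; we give a direct construction which provides the estimates we need. The shifts are series of Ostrowski's type.

\subsection{The vector}

Let $(a_k)_{k\geq1}$ be integers with $a_1\geq8n$ and $a_{k+1}\geq2a_k$, so that $\sum1/a_k\leq1/(4n)$. Set
\[
  P_k=a_1\cdots a_k,\qquad X_1=\ldots=X_n=1,\qquad X_{k+n}=a_kX_k.
\]
Then $X_k\cdots X_{k+n-1}=P_{k-1}$. Also $X_{k+n+1}/X_{k+n}\geq2X_{k+1}/X_k$, so the sequence $(X_k)$ is nondecreasing and $X_{k+1}/X_k\to\infty$.

There are positive numbers $\xi_0=1,\xi_1,\xi_2,\ldots$ such that
\[
  \xi_{k-1}=a_k\xi_k+\xi_{k+n}\quad(k\geq1),\qquad\xi_k\asymp1/P_k.
\]
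To see this, start from $\xi_N>0$ and $\xi_k=0$ for $k>N$, run the recurrence downwards, and normalise so that $\xi_0=1$. The resulting sequence is nonincreasing, so $a_k\xi_k\leq\xi_{k-1}\leq(a_k+1)\xi_k$ for $k\leq N$. Then let $N\to\infty$ along a subsequence for which every $\xi_k$ converges.

Set $\bt=(\xi_1,\ldots,\xi_n)$, and $L(\vec z)=x_0+\vec x\cdot\bt$ for $\vec z=(x_0,\vec x)\in\R\times\R^n$. Let $\vec z_0,\ldots,\vec z_n$ be the standard basis of $\Z^{n+1}$ and
\[
  \vec z_{k+n}=\vec z_{k-1}-a_k\vec z_k\qquad(k\geq1).
\]
Any $n+1$ consecutive points $\vec z_k$ form a basis of $\Z^{n+1}$, and $L(\vec z_k)=\xi_k$.

Let $\vec x_k$ consist of the last $n$ coordinates of $\vec z_k$, and let $\vec u_k=\vec x_k/X_k$ for $k\geq1$. Then $\vec u_{k+n}=-\vec u_k+\vec x_{k-1}/X_{k+n}$. As long as the preceding $\vec u_j$ have norm at most $2$, the last term has norm at most $2/a_k$. By induction, $\vec u_k$ lies within $1/(2n)$ of plus or minus the standard basis vector whose number is congruent to $k$ modulo $n$. So the matrix with columns $\vec u_k,\ldots,\vec u_{k+n-1}$ and its inverse are bounded uniformly in $k$.

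Define $\vec w_k=(y_k,\vec p_k)\in\Z\times\Z^n$ by $\vec w_k\cdot\vec z=\det(\vec z,\vec z_k,\ldots,\vec z_{k+n-1})$, and set $\vec s_k=y_k\bt-\vec p_k$. Then $y_k=\det(\vec x_k,\ldots,\vec x_{k+n-1})$, so $|y_k|\asymp P_{k-1}$. For every $\vec z=(x_0,\vec x)$,
\begin{equation}\label{eq:pairing}
  \vec w_k\cdot\vec z=y_kL(\vec z)-\vec s_k\cdot\vec x.
\end{equation}
Hence $\vec s_k\cdot\vec u_j=y_k\xi_j/X_j$ for $k\leq j<k+n$, and the largest of these numbers in absolute value is the one with $j=k$. Altogether,
\begin{equation}\label{eq:estimates}
  |\vec x_k|\asymp X_k,\quad
  \xi_k\asymp\frac1{P_k}\,,\quad
  |y_k|\asymp P_{k-1},\quad
  |\vec s_k|\asymp\frac1{a_kX_k}\,,\quad
  |\vec s_k\cdot\vec x_k|=|y_k\xi_k|\asymp\frac1{a_k}\,.
\end{equation}

The vector $\bt$ is totally irrational. Indeed, let $\vec z\in\Z^{n+1}$ and $L(\vec z)=0$. By \eqref{eq:pairing} the integers $\vec w_k\cdot\vec z$ tend to zero, so they vanish for all $k>K$, say. Write $\vec z=c_K\vec z_K+\ldots+c_{K+n}\vec z_{K+n}$. If $c_j$ were the first nonzero coefficient, we would get $\vec w_{j+1}\cdot\vec z=\pm c_j\neq0$. So $\vec z=\vec0$.

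\subsection{The shift}

Let $b_k$ be positive integers with $b_k/a_k\to0$. In the case of the linear form set
\[
  \eta=\sum b_k\xi_k,\qquad T_k=b_kX_k,\qquad\e_k=b_k/P_k.
\]
In the simultaneous case set
\[
  \be=\sum b_k\vec s_k,\qquad T_k=b_kP_{k-1},\qquad\e_k=b_k/(a_kX_k).
\]

\begin{lemma}\label{l:shift}
  In either case, suppose that $T_{k+1}/T_k\to\infty$ and $\e_{k+1}/\e_k\to0$. Then the series converges, and the uniform and the regular inhomogeneous exponents are respectively
  \[
    \liminf_{k\to\infty}\frac{-\log\e_k}{\log T_k}\qquad\text{and}\qquad
    \limsup_{k\to\infty}\frac{-\log\e_{k+1}}{\log T_k}\,.
  \]
\end{lemma}

\begin{proof}
  Let $\Theta$ be the row $\bt$ in the first case and the column $\bt$ in the second. Let $(\vec v_k,\vec r_k,\vec v_k^*,\vec r_k^*)$ be $(\vec x_k,\xi_k,y_k,\vec s_k)$ in the first case and $(y_k,\vec s_k,\vec x_k,\xi_k)$ in the second. Then $\vec r_k\equiv\Theta\vec v_k$ and $\vec r_k^*\equiv\Theta^\top\vec v_k^*$ modulo integer points, and the shift is $\be=\sum b_k\vec r_k$. By \eqref{eq:estimates},
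  \[
    b_k|\vec v_k|\asymp T_k,\qquad b_k|\vec r_k|\asymp\e_k,\qquad
    |\vec v_k^*\cdot\vec r_k|\asymp|\vec v_k^*||\vec r_k|\asymp|\vec v_k||\vec r_k^*|\asymp1/a_k.
  \]
  The point $\vec x'=\sum_{j<k}b_j\vec v_j$ satisfies $|\vec x'|\leq CT_{k-1}$ with a constant $C$, and $\|\Theta\vec x'-\be\|\ll\e_k$.

  Now let $\vec x$ be any integer point with $|\vec x|\leq cT_k$, where $c>0$ is a small constant and $k$ is large. We have
  \[
    \vec v_k^*\cdot(\Theta\vec x-\be)\equiv
    \vec r_k^*\cdot(\vec x-\vec x')-b_k\,\vec v_k^*\cdot\vec r_k-\vec v_k^*\cdot\sum_{j>k}b_j\vec r_j\pmod1.
  \]
  The three terms on the right are, in absolute value, $O(cb_k/a_k)$, $\asymp b_k/a_k$, and $o(b_k/a_k)$. Since $c$ is small and $b_k/a_k\to0$, the distance from their sum to $\Z$ is $\gg b_k/a_k$. Hence $\|\Theta\vec x-\be\|\gg b_k/(a_k|\vec v_k^*|)\asymp\e_k$.

  Thus $\psi(t)\asymp\e_k$ for $CT_{k-1}\leq t\leq cT_k$. As $\psi$ is nonincreasing, the statement follows.
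\end{proof}

\subsection{Choice of the parameters}

\begin{proof}[End of the proof of Theorem \ref{t:spectrum}]
  We take $a_k=2^{k+2}n\lceil e^{A_k}\rceil$ and $b_k=\lceil e^{B_k}\rceil$, where $(A_k)$ is nondecreasing and $0\leq B_k\leq A_k$. Then the conditions imposed on $a_k$ and $b_k$ hold. In each case below the hypothesis of Lemma \ref{l:shift} is immediate from the stated asymptotics, or, for $g=1$, from $a_k\to\infty$ and $X_{k+1}/X_k\to\infty$.

  \emph{Case 1: $g>1$.} Set $S=S_n(g)$, so that $S_n(1/g)=S/g^{n+1}$. Take
  \[
    A_k=(g^n-1)g^k,\qquad B_k=\tau g^k,\qquad0\leq\tau\leq g^n-1.
  \]
  Then $\log X_k\sim g^k$ and $\log P_k\sim Sg^k$. For the linear form we get
  \[
    \log T_k\sim(1+\tau)g^k,\qquad-\log\e_k\sim(S-\tau)g^k.
  \]
  So $\hat\omega(\bt,\eta)=(S-\tau)/(1+\tau)$ and $\omega(\bt,\eta)=g\hat\omega(\bt,\eta)$. As $\tau$ goes from $0$ to $g^n-1$, the uniform exponent goes from $S_n(g)$ to $S_n(1/g)$. In the simultaneous case
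  \[
    \log T_k\sim(S/g+\tau)g^k,\qquad-\log\e_k\sim(g^n-\tau)g^k.
  \]
  So $1/\hat\lambda(\bt,\be)=(S/g+\tau)/(g^n-\tau)$, which goes from $S_n(1/g)$ to $S_n(g)$, and $\lambda(\bt,\be)=g\hat\lambda(\bt,\be)$.

  \emph{Case 2: $g=1$.} Take $A_k=B_k=0$. Then $\log P_k\sim n\log X_k\sim\frac12k^2\log2$, and we get the pairs $(n,n)$ and $(1/n,1/n)$. This completes the proof of (i) and (ii).

  \emph{Case 3: the pairs in \textup{(iii)}.} Take $A_k=k!$. For the linear form,
  \[
    \log T_k=B_k+(1+o(1))A_{k-n},\qquad-\log\e_k=A_k-B_k+(1+o(1))A_{k-1}.
  \]
  In the simultaneous case the same holds with $A_{k-1}$ and $A_{k-n}$ interchanged. It is enough to specify $B_k$ for large $k$.

  Given $0\leq\alpha\leq\infty$, take $B_k=\tau_kA_k$ with $\tau_k\to1/(1+\alpha)$ and $k^{-1/2}\leq\tau_k\leq1-k^{-1/2}$. This gives $(\alpha,\infty)$ in both problems. Given $\sigma\geq0$, take $B_k=A_k-\sigma A_{k-1}$. This gives $(0,1+\sigma)$ for the linear form, and $(0,\sigma)$ in the simultaneous case with $n\geq2$.

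  Finally, the regular exponent of a linear form is at least $1$, since by Chebyshev's theorem $\|x\theta_1-\eta\|\ll1/|x|$ for infinitely many integers $x$. For $n=1$ the two problems coincide. So no other pairs occur.
\end{proof}

\begin{proof}[End of the proof of Theorem \ref{t:matrices}]
  Adding zero columns to $\Theta$, or zero rows to $\Theta$ and $\be$, does not change $\psi$. By Theorem \ref{t:spectrum}, for a given $g$ the uniform exponent of an $n\times m$ matrix therefore takes every value in the intervals
  \[
    \big[S_k(1/g),\,S_k(g)\big]\quad(k\leq m),\qquad
    \big[1/S_k(g),\,1/S_k(1/g)\big]\quad(k\leq n).
  \]
  In particular, both bounds in \eqref{eq:matrices} are attained. If $g^3\geq g+1$, then $S_2(1/g)\leq S_1(g)$, and so $S_{k+1}(1/g)\leq S_k(g)$ for all $k\geq1$. Since the intervals with $k=1$ contain $1$, together they cover $[1/S_n(g),S_m(g)]$.
\end{proof}

\section{Converse to the transference principle}\label{sec:converse}

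\subsection{The case of a vector}

Inequalities \eqref{eq:BL} estimate the inhomogeneous exponents by the homogeneous ones. For vectors we can go back, using any single shift. The argument is the one by which \cite{GM} proves the case of a line in Nesterenko's theorem.

\begin{proposition}
  Let $\bt\in\R^n$ be totally irrational. Suppose that, for some shift in one of the two problems, the inhomogeneous exponents are positive and finite, with ratio $g\geq1$. Let $\mu$ be $1/\hat\omega(\bt,\eta)$ or $\hat\lambda(\bt,\be)$, according to the problem. Then
  \[
    1+\lambda(\bt)\leq g(1+\mu),\qquad1+\omega(\bt)^{-1}\geq(1+\mu)/g.
  \]
  For all $n$ and $g$, each of these inequalities can be an equality.
\end{proposition}

\begin{proof}
  After an arbitrarily small change of $g$ and $\mu$ we have \eqref{eq:vector_lin} and \eqref{eq:vector_sim}. Let $C$ be a large constant. Given a large integer $y$, take $\vec x$ from \eqref{eq:vector_lin} with $t=Cy$. Then \eqref{eq:cylinder} gives $y^{1-g}\ll y^{g\mu}\|y\bt\|$, whence the first inequality. Given $\vec x\neq\vec0$ with $\xi=\|\vec x\cdot\bt\|$ small, take $y$ from \eqref{eq:vector_sim} with $t=1/(C\xi)$. Then \eqref{eq:cylinder} gives $\xi^{1-1/g}\ll|\vec x|\xi^{\mu/g}$, whence the second one.

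  By \eqref{eq:estimates}, the vectors constructed in Cases 1 and 2 satisfy $\omega(\bt)\geq S$ and $\lambda(\bt)\geq g^{n+1}/S$, where $S=S_n(g)$. So the first inequality is an equality for $\mu=1/S$, and the second one for $\mu=g^{n+1}/S$.
\end{proof}

Nesterenko's criterion bounds the dimension of a $\Q$-span from below. A single shift bounds it from both sides.

\begin{corollary}
  Let $\bt\in\R^n$ be arbitrary, and let $r+1=\dim_\Q(\Q+\Q\theta_1+\ldots+\Q\theta_n)$. If $\hat\omega(\bt,\eta)$ and $\omega(\bt,\eta)$ are positive and finite, with ratio $g\geq1$, then
  \[
    S_r(1/g)\leq\hat\omega(\bt,\eta)\leq S_r(g).
  \]
  In particular, if the two exponents coincide, they are equal to $r$.
\end{corollary}

\begin{proof}
  We have $r\geq1$, as otherwise $\psi$ is eventually constant. The group $\Z+\Z\theta_1+\ldots+\Z\theta_n$ has a basis $1/N,\theta_1'/N,\ldots,\theta_r'/N$ with $N$ a positive integer and $\bt'$ totally irrational. The corresponding surjection $\Z^{n+1}\to\Z^{r+1}$ has a linear section. Hence $(\bt,\eta)$ and $(\bt',N\eta)$ have the same exponents, and Theorem \ref{t:spectrum} applies.
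\end{proof}

\subsection{The case of a matrix}

Here we use the language of parametric geometry of numbers \cite{SS,DFSU}. The fractions $m'/n'$ of Theorem \ref{t:converse} also arise in the work of Kim and Neckrasov \cite{KN}, as the exceptional exponents in their dimension formula. They too use badly approximable matrices completed with zeros as examples.

Set $d=m+n$. For $q\geq0$ let $|\cdot|_q$ be the Euclidean norm on $\R^m\times\R^n$ in which the last $n$ coordinates are multiplied by $e^q$. We use the same notation for the induced norms on exterior powers. Set
\[
  \Lambda=\big\{(\vec x,\Theta\vec x-\vec p)\ \big|\ \vec x\in\Z^m,\ \vec p\in\Z^n\big\},\qquad\bz=(\vec0,\be).
\]
Let $L_1(q)\leq\ldots\leq L_d(q)$ be the logarithms of the successive minima of $\Lambda$, and let $D(q)$ be the logarithm of the distance from $\bz$ to $\Lambda$, all with respect to $|\cdot|_q$. The functions $L_j$ are nondecreasing and $1$-Lipschitz.

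\begin{lemma}\label{l:rigidity}
  Let $0<\delta<1$, $q_k\geq0$, and $R_k\to\infty$. Suppose that $D(q)-\delta q=o(R_k)$ uniformly for $q\in[q_k,q_k+R_k]$. Then $\delta=n'/(m'+n')$ with integers $1\leq m'\leq m$, $1\leq n'\leq n$. If moreover $\delta=n/d$ and $m,n$ are coprime, then $L_1(q_k)-\delta q_k=o(R_k)$.
\end{lemma}

\begin{proof}
  Put $q=q_k+sR_k$ and regard $(L_j(q)-\delta q)/R_k$ as functions of $s\in[0,1]$. They are $1$-Lipschitz. So any subsequence has a further subsequence along which each of them tends uniformly to a limit $f_j$, either continuous or identically $\pm\infty$.

  In an arbitrary open subinterval of $[0,1]$ choose a point at which the number of vanishing $f_j$ is least. On a small closed interval $J$ around it every $f_j$ keeps its sign, and by minimality the vanishing ones stay zero. Thus there are $0\leq a\leq b\leq d$ and $c>0$ such that on $J$
  \[
    f_j\leq-c\quad(j\leq a),\qquad f_j=0\quad(a<j\leq b),\qquad f_j\geq c\quad(j>b).
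  \]
  Let $k$ be large and $J_k=q_k+R_kJ$.

  Let $j\in\{a,b\}$. If $0<j<d$, then $L_j<L_{j+1}$ on $J_k$. So the $j$-dimensional span $V_j$ of the lattice points of norm less than $e^{L_{j+1}(q)}$ is locally constant in $q$, hence constant on $J_k$. Set also $V_0=\{\vec0\}$, $V_d=\R^d$. Let $\vec v_j$ be the exterior product of a basis of $\Lambda\cap V_j$, with $\vec v_0=1$. By Minkowski's second theorem,
  \begin{equation}\label{eq:minkowski}
    L_1(q)+\ldots+L_j(q)=\log|\vec v_j|_q+O(1)\qquad(q\in J_k).
  \end{equation}
  For any nonzero $\vec v\in\bigwedge^j\R^d$ we have $|\vec v|_q^2=\sum c_ie^{2iq}$, where $c_i\geq0$ and $i$ runs over the integers with $0\leq i\leq n$, $0\leq j-i\leq m$. So, up to an error bounded in terms of $d$, the function $\log|\vec v|_q$ is convex and piecewise linear, its slopes are among these $i$, and it has at most $n$ break points. Any two such functions are linear on a common subinterval of $J_k$ of length $\gg R_k$.

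  \emph{Case 1: $a=b$.} Let $\vec z(q)$ be a lattice point closest to $\bz$. The covering radius of $\Lambda\cap V_a$ in $V_a$ is $o(e^{D(q)})$, because it is $0$ for $a=0$ and at most $de^{L_a(q)}$ otherwise. By the choice of $\vec z(q)$, the orthogonal projection of $\vec z(q)-\bz$ onto $V_a$ is no longer than this radius. Hence $a<d$, and the distance from $\vec z(q)-\bz$ to $V_a$ is $\asymp e^{D(q)}$.

  Two lattice points within $2e^{D(q)}$ of $\bz$ differ by a vector of norm less than $e^{L_{a+1}(q)}$, which lies in $V_a$. So the class of $\vec z(q)$ modulo $V_a$ is locally constant, and $\vec v'=\vec v_a\wedge(\vec z(q)-\bz)$ does not depend on $q\in J_k$. We obtain
  \[
    \log|\vec v'|_q-\log|\vec v_a|_q=D(q)+O(1)=\delta q+o(R_k).
  \]
  Comparing the slopes on an interval of length $\gg R_k$ and letting $k\to\infty$, we find that $\delta$ is an integer. So this case is impossible.

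  \emph{Case 2: $a<b$.} By \eqref{eq:minkowski}, on $J_k$ we have
  \[
    \log|\vec v_b|_q-\log|\vec v_a|_q=(b-a)\delta q+o(R_k).
  \]
  In the same way we get $(b-a)\delta=i_b-i_a$, where $i_a$, $i_b$ are slopes of the two functions. Set $n'=i_b-i_a$ and $m'=(b-i_b)-(a-i_a)$. Then $n'\leq n$, $m'\leq m$, and $\delta=n'/(m'+n')$. Both $m'$ and $n'$ are positive, as $0<\delta<1$. This proves the first statement.

  If $\delta=n/d$ and this fraction is irreducible, then $(b-a)\delta\in\Z$ forces $b-a=d$, so that $f_1=0$ on $J$. Every open subinterval of $[0,1]$ contains such a $J$. Hence $f_1(0)=0$, which proves the second statement.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:converse}]
  We have $e^{D(q)}\asymp\min_{t\geq0}\max(t,e^q\psi(t))$. Let $\gamma>0$ and $\delta=1/(1+\gamma)$. Then $\psi(t)=t^{-\gamma+o(1)}$ implies $D(q)=\delta q+o(q)$, and $\psi(t)\asymp t^{-\gamma}$ implies $D(q)=\delta q+O(1)$. If both exponents equal $\gamma$, Lemma \ref{l:rigidity} with $R_k=q_k\to\infty$ gives $\gamma=m'/n'$.

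  From now on let $\gamma=m/n$, $\delta=n/d$. We recall the standard fact that $\Theta$ is badly approximable if and only if $L_1(q)\geq\delta q-O(1)$, and that $\omega(\Theta)=m/n$ if and only if $L_1(q)\geq\delta q-o(q)$. Both follow from $e^{L_1(q)}\asymp\min\big(e^q,\min_{\vec x\neq\vec0}\max(|\vec x|,e^q\|\Theta\vec x\|)\big)$.

  Let $m,n$ be coprime. If both inhomogeneous exponents equal $m/n$, Lemma \ref{l:rigidity} with $R_k=q_k$ gives $L_1(q)=\delta q+o(q)$, so $\omega(\Theta)=m/n$. Suppose that $\psi(t)\asymp t^{-m/n}$ and $\Theta$ is not badly approximable. Then there are $q_k$ with $R_k=\delta q_k-L_1(q_k)\to\infty$. Lemma \ref{l:rigidity} gives $R_k=o(R_k)$, a contradiction.

  The opposite implications are classical and hold for all $m,n$. If $L_1(q)\geq\delta q-O(1)$, Minkowski's second theorem gives $L_d(q)\leq\delta q+O(1)$. Then $D(q)\leq\delta q+O(1)$ and $\psi(t)\ll t^{-m/n}$ for every $\be$. In the same way $\omega(\Theta)=m/n$ gives $\psi(t)\leq t^{-m/n+o(1)}$. On the other hand, for every $\Theta$ the set of $\be$ such that $\|\Theta\vec x-\be\|\gg|\vec x|^{-m/n}$ for all $\vec x\neq\vec0$ has Hausdorff dimension $n$ (see \cite{BHKV}). Any non-integer $\be$ in this set satisfies $\psi(t)\gg t^{-m/n}$.

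  Finally, take a badly approximable $n'\times m'$ matrix and a shift with $\psi(t)\asymp t^{-m'/n'}$, and complete them with zeros to size $n\times m$. This shows that every fraction in (i) occurs. If $m,n$ are not coprime, we can take $m'/n'=m/n$ with $m'<m$. Then $\psi(t)\asymp t^{-m/n}$, whereas $\Theta$ has a zero column and $\omega(\Theta)=\infty$. So both equivalences in (ii) fail.
\end{proof}

\end{document}
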